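\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\MaxCol}{\operatorname{MaxCol}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp exponential bounds for collisions of hard balls\\ on a line and along trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\MaxCol(n,d,\mu)$ for the largest number of nonsimultaneous elastic collisions of $n$ hard balls in $\R^d$ with masses in $[1,\mu]$. We determine its order of growth on the line, in $n$ and $\mu$ at once: with $k=\lfloor (n-1)/2\rfloor$,
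\[
(2/5)^{k}\,\mu^{k/2}\leq\MaxCol(n,1,\mu)\leq 25^{n-1}\mu^{k/2},
\qquad n\geq3,\quad \mu\geq21.
\]
In every dimension and for arbitrary radii, we show that a trajectory whose colliding pairs form a forest has fewer than $(150\mu)^{n-1}$ collisions. For identical balls this matches the known exponential examples, whose colliding pairs form trees.
\end{abstract}

\section{Introduction}

Take $n$ hard balls in $\R^d$ with centers $q_i$, radii $\rho_i>0$ and masses $\mu_i\in[1,\mu]$. Give the space $\R^{nd}$ of configurations the scalar product $\langle q,q'\rangle=\sum_i\mu_i\,q_i\cdot q_i'$. Each pair $e=\{i,j\}$ defines a closed convex set
\[
B_e=\{q\in\R^{nd}: |q_i-q_j|\leq\rho_i+\rho_j\},
\]
whose boundary we call the wall $e$.

A trajectory is a piecewise-linear curve $x(t)$, defined on an interval, that avoids the interiors of all $B_e$ and has finitely many break points on each compact subinterval. The break points are the collisions. At each of them exactly one pair $e$ is in contact, and
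\begin{equation}\label{eq:reflection}
x'(t_+)=x'(t_-)-2\langle x'(t_-),\nu\rangle\nu,
\end{equation}
where $\nu$ is the outer unit normal of $B_e$. The \emph{collision graph} of a trajectory has the $n$ balls as vertices and the pairs that collide at least once as edges. Let $\MaxCol(n,d,\mu)$ be the largest number of collisions over all masses in $[1,\mu]$, all radii and all trajectories.

On the line the radii play no role. Subtracting them leaves point particles $q_1\leq\dots\leq q_n$, that is, a billiard in a polyhedral cone with $n-1$ linearly independent wall normals. This is the oldest case of the problem. Galperin \cite{Ga} bounded the number of collisions on the line, and Sinai \cite{Si} bounded the number of reflections in a cone. Explicit estimates for cones were given by Sevryuk \cite{Se}, by Burago, Ferleger and Kononenko \cite{BFK}, and by Chen \cite{Ch2}. Chen's bound is $m!\,(4/\lambda)^{m-1}$ for $m$ walls, where $\lambda$ is the least eigenvalue of the Gram matrix of the unit normals. For particles on a line with fixed $\mu$, all these bounds are of size $n^{cn}$ or larger. In the other direction, equal masses give at most $\binom n2$ collisions, and three particles can collide about $\sqrt\mu$ times (see \cite{GaPi} for the mechanism). The best lower bound in $n$ that we know of is $\binom{n+1}3$, due to Knauf and Stepan \cite{KS}.

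In higher dimensions, finiteness was proved by Vaserstein \cite{Va}, and the first uniform bound, of size $n^{Cn^2}$, was obtained in \cite{BFK}. Burdzy \cite{Bu} reduced it to $n^{C_dn}$ for identical balls. After the cubic examples of Burdzy and Duarte \cite{BD}, identical balls with $2^{\lfloor n/2\rfloor}$ collisions were found by Burago and Ivanov \cite{BI} for $d\geq3$ and by Qiu \cite{Qiu} for $d=2$. These constructions raise two questions. Is exponential growth possible in dimension one? And is exponential growth the true order, or can the same kind of configuration do much better?

The examples of \cite{BI,Qiu} pass from one scale to the next through nearly perpendicular contacts, which do not exist on a line. We use a different mechanism. We build a row of particles that responds to an impact \emph{exactly} as a single rigid body does, although a great many collisions take place inside it. Putting one light and one heavy particle in front of such a row gives a longer row with the same property, in which the old row is struck about $\sqrt\mu$ times. The resulting count turns out to be optimal.

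\begin{theorem}\label{thm:line}
Let $n\geq3$ and $k=\lfloor(n-1)/2\rfloor$. Then
\[
\MaxCol(n,1,\mu)\leq25^{n-1}\mu^{k/2}\quad\text{for }\mu\geq1,
\qquad
\MaxCol(n,1,\mu)\geq(2/5)^k\mu^{k/2}\quad\text{for }\mu\geq21.
\]
In particular, $\log\MaxCol(n,1,\mu)=\frac k2\log\mu+O(n)$ with an absolute implied constant, and for each fixed $\mu\geq21$ the growth in $n$ is exactly exponential.
\end{theorem}

The upper bound comes from an estimate for Sinai's problem on cones.

\begin{theorem}\label{thm:cone}
Let $\nu_1,\dots,\nu_m$ be linearly independent unit vectors with Gram matrix $G$. Every billiard trajectory in the cone $\{x:\langle x,\nu_i\rangle\geq0,\ i=1,\dots,m\}$ that hits one wall at a time has fewer than
\[
\frac{17^m}{\sqrt{\det G}}
\]
collisions.
\end{theorem}

Since $\det G\geq\lambda^{m-1}$, this removes the factorial from Chen's bound and halves the power of $\lambda$. The power of the determinant is optimal (Remark~\ref{rem:sharp}). An exponential factor is also needed, because there are cones with $G$ arbitrarily close to the identity and $2^m-1$ collisions \cite{BI}.

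Our last result holds for curved walls and arbitrary trajectories. The \emph{cycle rank} of a graph is the least number of edges whose removal leaves a forest.

\begin{theorem}\label{thm:graph}
In any dimension and for any radii, a trajectory whose collision graph has $m\geq1$ edges and cycle rank $r$ has fewer than $(150\mu)^m\,n^r$ collisions.
\end{theorem}

The trajectory constructed in \cite{Qiu} stays near a planar packing whose contact graph is a tree. Combining it with Theorem~\ref{thm:graph} gives the order of growth for this class.

\begin{corollary}\label{cor:tree}
Let $n\geq3$ and $d\geq2$. Among trajectories of $n$ identical balls in $\R^d$ whose collision graph is a forest, the largest number of collisions lies between $2^{\lfloor n/2\rfloor}$ and $150^{n-1}$.
\end{corollary}

All earlier upper bounds for cones, and the bound of \cite{BFK}, use induction on the number of walls: time is cut into pieces, on each of which some wall is not hit. One wall is removed at a time, at a price polynomial in $n$, and this produces $n^{cn}$. We remove a whole set of walls at once, chosen according to the current position, and compare its price with the drop of a potential. The potential is a Gram determinant in Theorem~\ref{thm:cone}. In Theorem~\ref{thm:graph} it is built from the sizes of the components of a graph.

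For the construction it is convenient to allow some simultaneous collisions. A \emph{generalized trajectory} in a cone may hit several walls at one moment, provided that their normals are pairwise orthogonal. It is then reflected in each of them, and each counts as one collision. On the line, this allows simultaneous collisions of disjoint pairs. We use one outside result about such trajectories.

\begin{lemma}[Burago--Ivanov {\cite[Lemma~3.7]{BI}}]\label{lem:BI}
Suppose that a cone with linearly independent wall normals has a generalized trajectory with $N$ collisions. Then it has a trajectory with $N$ collisions that hits one wall at a time.
\end{lemma}

Section~\ref{sec:model} describes a model trajectory of four bodies, and Section~\ref{sec:clusters} nests copies of it inside each other. Theorem~\ref{thm:cone} is proved in Section~\ref{sec:cones} and Theorem~\ref{thm:line} in Section~\ref{sec:line}. Sections~\ref{sec:convex} and~\ref{sec:graph}, which are independent of the others, prove Theorem~\ref{thm:graph}.

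\section{Model trajectory}\label{sec:model}

Fix an integer $p\geq10$ with $p\equiv2\pmod4$, and put
\[
\theta=\frac\pi p,\qquad c=\cos\theta.
\]
Let $0<b<a$ satisfy $a^2+b^2=c^2$. Consider the cone in $\R^3$ whose inward unit normals $\nu_1,\nu_2,\nu_3$ have Gram matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}1&-a&0\\-a&1&-b\\0&-b&1\end{pmatrix}.
\end{equation}
We describe a point $x$ by its wall coordinates $f_i=\langle x,\nu_i\rangle$. The reflections $R_i$ in the three walls send $(f_1,f_2,f_3)$ to
\[
(-f_1,\ f_2+2af_1,\ f_3),\qquad
(f_1+2af_2,\ -f_2,\ f_3+2bf_2),\qquad
(f_1,\ f_2+2bf_3,\ -f_3),
\]
respectively. As in the classical construction of the Coxeter plane \cite{St}, the product $R_2R_1R_3$ rotates a plane through $2\theta$ and reverses the perpendicular line. We use a motion in that plane, together with a perpendicular component that makes $f_3$ constant at both ends.

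\begin{lemma}\label{lem:model}
The cone has a generalized trajectory, defined for all $t\in\R$, with the following properties.
\begin{enumerate}
\item[(i)] The walls $1,2,3$ are hit $p/2$, $p/2-1$ and $p/2-2$ times, respectively. Wall $2$ is never hit together with another wall.
\item[(ii)] Both before the first collision and after the last one, $f_2=1-2b^2>0$ and $f_3=b$.
\end{enumerate}
For $b=0$ and $a=c$, the same holds in the plane after deleting all references to the third wall.
\end{lemma}

\begin{proof}
For integers $j$, set
\[
g_j(t)=t\sin j\theta+\cos j\theta,
\qquad\text{so that}\qquad
g_{j-1}+g_{j+1}=2c\,g_j.
\]
For odd $j$ with $1\leq j\leq p-1$, put $\sigma_j=(-1)^{(j-1)/2}$ and
\[
\alpha_j(t)=-\frac ac\Bigl(g_j(t)+\sigma_j\frac{b^2}{a^2}\,t\sin\theta\Bigr),
\qquad
\beta_j(t)=-\frac bc\Bigl(g_j(t)-\sigma_j\,t\sin\theta\Bigr).
\]
Let $x_j(t)$ be the uniform motion with wall coordinates $(\alpha_j,g_{j-1},\beta_j)$. Since $a\alpha_j+b\beta_j=-c\,g_j$, the recurrence for $g_j$ gives
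\begin{equation}\label{eq:step}
R_1R_3x_j=(-\alpha_j,\,-g_{j+1},\,-\beta_j),
\qquad
R_2R_1R_3x_j=x_{j+2}\quad(j\leq p-3).
\end{equation}

For even $i$ with $2\leq i\leq p-2$, let $t_i=-\cot i\theta$ be the zero of $g_i$. Put $t_0=-\infty$ and $t_p=+\infty$. For odd $j$, let $I_j$ be the closed interval between $t_{j-1}$ and $t_{j+1}$. At a finite endpoint of $I_j$ we have
\[
g_j(t_{j\pm1})=\pm\frac{\sin\theta}{\sin(j\pm1)\theta},
\qquad
|t_{j\pm1}\sin\theta|<\frac{\sin\theta}{\sin(j\pm1)\theta}.
\]
As $b<a$, it follows that $\alpha_j$ and $\beta_j$ are both positive at a finite left endpoint and both negative at a finite right endpoint. Thus each has exactly one zero in $I_j$ when $3\leq j\leq p-3$. On the two unbounded intervals, $\sigma_1=\sigma_{p-1}=1$ because $p\equiv2\pmod 4$. Hence
\[
\beta_1\equiv-b,\qquad\beta_{p-1}\equiv b,
\]
while $\alpha_1$ and $\alpha_{p-1}$ are strictly decreasing, each with one zero in its interval.

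On $I_j$, define $x(t)$ by applying $R_1$ to $x_j(t)$ when $\alpha_j(t)<0$, and applying $R_3$ when $\beta_j(t)<0$. These two reflections commute. In wall coordinates,
\[
f_1=|\alpha_j|,\qquad
f_2=g_{j-1}+2a\min(\alpha_j,0)+2b\min(\beta_j,0),\qquad
f_3=|\beta_j|.
\]
The reflection law holds at the zeros of $\alpha_j$ and $\beta_j$ by construction. Just before a finite time $t_{j+1}$ we have $x=R_1R_3x_j$, and just after it $x=x_{j+2}$. By \eqref{eq:step}, the two pieces meet on wall $2$ and obey the reflection law there. The coordinates $f_1,f_3$ are positive at that moment.

Before the zero of $\alpha_1$, we have $f_3=b$ and $f_2=g_0-2b^2=1-2b^2$. After the zero of $\alpha_{p-1}$, we have $f_3=b$ and
\[
f_2=g_{p-2}+2a\alpha_{p-1}=-g_p-2b\beta_{p-1}=1-2b^2.
\]
This number is positive because $2b^2<a^2+b^2<1$, which proves (ii).

It remains to check that $f_2>0$ inside each $I_j$. The function $f_2$ is concave on $I_j$ and vanishes at the finite endpoints. On a bounded interval it starts with the positive slope $\sin(j-1)\theta$. On an unbounded interval it equals $1-2b^2$ near infinity. In both cases it is positive in the interior. So $x$ is a generalized trajectory, and counting the zeros above gives (i).

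For $b=0$, omit $\beta_j$ and $R_3$ throughout.
\end{proof}

\begin{example}
For $p=10$, the walls are hit in the order
\[
1,\quad2,\quad1,\quad3,\quad2,\quad\{1,3\},\quad2,\quad3,\quad1,\quad2,\quad1.
\]
The second half of the motion retraces the first half. Wall $3$ is hit three times.
\end{example}

\section{Rigid clusters and compatibility}\label{sec:clusters}

In this section we work with generalized trajectories of point particles on a line. Fix $\mu\geq21$, and let $p$ be the largest integer with
\[
p\equiv2\pmod4,\qquad p\leq\pi\sqrt{\mu/2}.
\]
Then $p\geq10$. The number $w=p/2-2$ satisfies $w\geq3$ and $w+4>\frac\pi2\sqrt{\mu/2}$. Since $w+4\leq7w/3$, we obtain
\begin{equation}\label{eq:w}
w>\tfrac25\sqrt\mu.
\end{equation}

A \emph{cluster} is a row of particles with a common velocity and positive gaps between neighbors. Let a particle of mass $\mu$, the \emph{projectile}, strike it from the left. We call the cluster \emph{rigid} if the result is a generalized trajectory with finitely many collisions, after which the particles of the cluster again have a common velocity and their original gaps. By Galilean invariance and scaling, rigidity and the number of collisions depend neither on the relative speed of the impact nor on a common factor in the gaps.

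\begin{lemma}\label{lem:point}
For a rigid cluster of total mass $M$ there is a number $D\geq0$ with the following property. Multiply the gaps by $\varepsilon>0$, and let the projectile arrive with relative speed $u$. Then the first and last collisions bound a time interval $J$ of length $2\varepsilon D/u$. Outside $J$, the cluster moves together with a fictitious point mass $M$, placed $\varepsilon D$ to the right of its leftmost particle, that collides elastically with the projectile at the midpoint of $J$.
\end{lemma}

\begin{proof}
Let $2D$ be the time between the first and last collisions for $\varepsilon=u=1$. Scaling gives the length of $J$. The gaps of the cluster are positive and constant outside $J$, so at both ends of $J$ the projectile touches the leftmost particle. By conservation of momentum and energy, it leaves with relative speed $u$. Its distance from the fictitious point outside $J$ is therefore $u|t-t_*|$, where $t_*$ is the midpoint of $J$.

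The cluster has the same shape before and after $J$. Hence the center of mass of the projectile and the fictitious point differs from the true center of mass by the same constant on both sides of $J$, and so it moves uniformly. These two facts describe an elastic collision at time $t_*$.
\end{proof}

We next show that the model trajectory is compatible with any mass placed at the right end. Consider four bodies with masses
\[
\mu,\quad\ell,\quad\mu,\quad M,
\]
in this order. Their three walls have the Gram matrix \eqref{eq:gram} with
\begin{equation}\label{eq:ab}
a=\frac\mu{\mu+\ell},\qquad b^2=(1-a)\frac M{\mu+M},
\end{equation}
and the wall coordinates are fixed positive multiples of the three gaps. We allow $M=0$, meaning that the fourth body is absent.

\begin{lemma}\label{lem:mass}
For every $M\geq0$ there is $\ell\in[1,\mu/2]$ such that $a^2+b^2=\cos^2(\pi/p)$ and $b<a$.
\end{lemma}

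\begin{proof}
We have $\theta=\pi/p\geq\sqrt{2/\mu}$, and so
\[
\cos\theta\leq\frac1{1+\theta^2/2}\leq\frac\mu{\mu+1}.
\]
Thus $a^2+b^2\geq\cos^2\theta$ at $\ell=1$. At $\ell=\mu/2$ we have $a=2/3$ and
\[
a^2+b^2<\frac79<\cos^2\frac\pi{10}\leq\cos^2\theta.
\]
The intermediate value theorem gives $\ell$. Throughout this range, $b^2<1-a\leq1/3<a^2$.
\end{proof}

\begin{prop}\label{prop:cluster}
For every $k\geq1$ there is a rigid cluster of $2k$ particles with masses in $[1,\mu]$ for which an impact produces
\[
N_k=(p-1)(1+w+\dots+w^{k-1})\geq w^k
\]
collisions.
\end{prop}

\begin{proof}
For $k=1$, apply Lemmas~\ref{lem:mass} and~\ref{lem:model} with $M=0$. The first body is the projectile. The other two form a rigid cluster by Lemma~\ref{lem:model}(ii), and there are $p-1$ collisions.

Suppose that a rigid cluster $\mathcal C$ has been constructed for some $k$, and let $M$ be its total mass. Choose $\ell$ by Lemma~\ref{lem:mass}, and take the motion of the four bodies $\mu,\ell,\mu,M$ given by Lemma~\ref{lem:model}. Replace the fourth body by a copy of $\mathcal C$ with gaps multiplied by $\varepsilon$, so that the fourth body becomes the fictitious point of Lemma~\ref{lem:point}.

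In the model motion, the distance between the third and fourth bodies is piecewise linear, is a positive constant near $t=\pm\infty$, and vanishes only at the $w$ collisions with wall $3$. For small $\varepsilon$, it is thus at most $\varepsilon D$ only on $w$ intervals of length $O(\varepsilon)$ around these collisions. By Lemma~\ref{lem:model}(i), the distance between the second and third bodies is bounded below on these intervals by a positive constant independent of $\varepsilon$.

The third body has mass $\mu$, so it is a projectile for $\mathcal C$. On each of the $w$ intervals, replace its collision with the fourth body by its full interaction with $\mathcal C$. By Lemma~\ref{lem:point}, the new motion agrees with the model motion at both ends of the interval. Within the interval, speeds are bounded independently of $\varepsilon$ by conservation of energy. The third body therefore moves by $O(\varepsilon)$ and does not meet the second. Collisions between the first two bodies are unaffected, and they involve a pair disjoint from all particles in the interaction.

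For small $\varepsilon$ we obtain a generalized trajectory. By Lemma~\ref{lem:model}(ii) and the rigidity of $\mathcal C$, the row consisting of the second body, the third body and $\mathcal C$ is a rigid cluster. Walls $1$ and $2$ contribute $p-1$ collisions, so $N_{k+1}=p-1+wN_k$.
\end{proof}

\begin{example}
For $\mu=21$ we have $p=10$ and $w=3$. Thus $2k+1$ particles with masses in $[1,21]$ can collide $\frac92(3^k-1)$ times. Their masses alternate between $21$ and the values $\ell$ chosen in Lemma~\ref{lem:mass}.
\end{example}

\section{Polyhedral cones}\label{sec:cones}

Let $\nu_1,\dots,\nu_m$ be as in Theorem~\ref{thm:cone}. For $S\subset\{1,\dots,m\}$, let $V_S$ be the span of the $\nu_j$ with $j\in S$, and let $G_S$ be their Gram matrix. We set $\det G_\varnothing=1$. For $T\subset S$, put
\[
\delta(T)=\sqrt{\det G_S/\det G_{S\setminus T}}.
\]
The next lemma finds a set of walls that are all far from a given point. It is allowed to lose a constant factor for each wall in the set.

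\begin{lemma}\label{lem:far}
Let $\xi\in V_S$ be a unit vector with $\langle\xi,\nu_j\rangle\geq0$ for all $j\in S$. There is a nonempty set $T\subset S$ such that
\[
\langle\xi,\nu_j\rangle\geq4^{-|T|}\delta(T)\qquad\text{for all }j\in T.
\]
\end{lemma}

\begin{proof}
Relabel so that $S=\{1,\dots,s\}$ and the numbers $\varphi_j=\langle\xi,\nu_j\rangle$ are nonincreasing. Put $\varphi_{s+1}=0$ and $T_l=\{1,\dots,l\}$. Let $\eta_l\in V_S$ have scalar product $1$ with $\nu_j$ for $j\in T_l$, and $0$ for $j\in S\setminus T_l$. Then
\[
\xi=\sum_{l=1}^s(\varphi_l-\varphi_{l+1})\eta_l.
\]

Project $\nu_1,\dots,\nu_l$ onto the orthogonal complement of $V_{S\setminus T_l}$, and let $H$ be the Gram matrix of the projections. Then $\det H=\delta(T_l)^2$ and $\operatorname{tr}H\leq l$. The vector $\eta_l$ lies in the span of the projections, so $|\eta_l|^2=\mathbf 1^{\mathsf T}H^{-1}\mathbf 1$, where $\mathbf 1=(1,\dots,1)^{\mathsf T}$. For $l\geq2$, the inequality of arithmetic and geometric means bounds the product of the $l-1$ largest eigenvalues of $H$ by $(l/(l-1))^{l-1}<3$. For every $l\geq1$, the least eigenvalue is therefore at least $\delta(T_l)^2/3$, and
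\[
|\eta_l|\leq\frac{\sqrt{3l}}{\delta(T_l)}\leq\frac{2^l}{\delta(T_l)}.
\]
Consequently $1=|\xi|\leq\sum_l2^l\varphi_l/\delta(T_l)$. Since $\sum_{l\leq s}2^{-l}<1$, some $l$ satisfies $\varphi_l\geq4^{-l}\delta(T_l)$. Take $T=T_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Define
\[
\Phi(S)=\frac{17^{|S|}}{\sqrt{\det G_S}}\geq17^{|S|}.
\]
We prove by induction on $|S|$ that a time interval on which only walls from $S$ are hit contains at most $\Phi(S)-1$ collisions. This is clear for $|S|\leq1$. Let $|S|\geq2$. We may assume that the interval is compact and begins with a collision, at time $t_0$.

Let $y(t)$ be the orthogonal projection of the trajectory to $V_S$. Each reflection fixes $y$ and preserves $|y'|$ and $\langle y,y'\rangle$. Hence
\[
L^2=|y|^2|y'|^2-\langle y,y'\rangle^2
\]
is constant, and $|y|^2=|y'|^2(t-t_*)^2+L^2/|y'|^2$ for some $t_*$. At time $t_0$, the point $y$ is nonzero and lies on a wall to which $y'$ is transversal, so $L>0$. The spherical curve $\xi=y/|y|$ has speed $L/|y|^2$, and integration shows that its length is at most $\pi$.

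Given $t_i$, apply Lemma~\ref{lem:far} to $\xi(t_i)$ to obtain a set $T_i$. Put
\[
\psi_i=4^{-|T_i|}\delta(T_i)\leq1,
\]
and let $t_{i+1}$ be the first collision after $t_i$ with a wall from $T_i$. If there is none, the last piece runs from $t_i$ to the end of the interval. By induction, each piece, taken without its left endpoint, contains at most
\[
\Phi(S\setminus T_i)=17^{-|T_i|}\delta(T_i)\Phi(S)\leq\frac4{17}\,\psi_i\,\Phi(S)
\]
collisions. On every piece but the last, some $\langle\xi,\nu_j\rangle$ falls from at least $\psi_i$ to zero, so $\xi$ travels a distance of at least $\psi_i$. Thus $\sum_i\psi_i\leq\pi+1$. The total number of collisions is at most
\[
1+\frac{4(\pi+1)}{17}\,\Phi(S)\leq1+0.98\,\Phi(S)\leq\Phi(S)-1,
\]
because $\Phi(S)\geq289$.
\end{proof}

\section{Proof of Theorem~\ref{thm:line}}\label{sec:line}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
For $\mu\geq21$, Proposition~\ref{prop:cluster} gives a generalized trajectory of $2k+1$ particles with at least $w^k$ collisions. By Lemma~\ref{lem:BI}, the collisions can be made nonsimultaneous. If $n=2k+2$, add one distant particle. The lower bound now follows from \eqref{eq:w}.

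For the upper bound, let $G$ be the Gram matrix of the unit wall normals for the masses $\mu_1,\dots,\mu_n$. The gradient of $q_{i+1}-q_i$ has squared length $1/\mu_i+1/\mu_{i+1}$. By the Cauchy--Binet formula, the Gram determinant of these $n-1$ gradients is $(\sum_i\mu_i)/\prod_i\mu_i$. After normalization,
\[
\frac1{\det G}=\frac{\prod_{i=1}^{n-1}(\mu_i+\mu_{i+1})}{(\mu_1+\dots+\mu_n)\,\mu_2\cdots\mu_{n-1}}.
\]
Let $\mu_j$ be the largest mass. Bounding the total mass from below by $\mu_j$, we get
\[
\frac1{\det G}\leq
\prod_{i<j}\Bigl(1+\frac{\mu_i}{\mu_{i+1}}\Bigr)
\prod_{i\geq j}\Bigl(1+\frac{\mu_{i+1}}{\mu_i}\Bigr).
\]
Walk away from $j$ in either direction. A step from mass $\mu'$ to mass $\mu''$ contributes a factor of at most $2\max(1,\mu''/\mu')$. This maximum equals $1$ at the first step, and the product of the maxima for two consecutive steps is at most $\mu$. So $s$ steps contribute at most $2^s\mu^{\lfloor s/2\rfloor}$. The two walks have $n-1$ steps in total, which gives
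\begin{equation}\label{eq:det}
\frac1{\det G}\leq2^{n-1}\mu^k.
\end{equation}
Theorem~\ref{thm:cone} bounds the number of collisions by $(17\sqrt2)^{n-1}\mu^{k/2}\leq25^{n-1}\mu^{k/2}$.
\end{proof}

\begin{remark}\label{rem:sharp}
Take $n=2k+1$, so that there are $m=2k$ walls. By \eqref{eq:w} and \eqref{eq:det}, our examples have at least $5^{-m/2}/\sqrt{\det G}$ collisions. For fixed $m$ this number of collisions tends to infinity with $\mu$, so $\det G\to0$ by Theorem~\ref{thm:cone}. Hence the power of $\det G$ in that theorem cannot be improved for any even $m$.
\end{remark}

\section{Convex walls and the collision graph}\label{sec:convex}

We return to balls in $\R^d$. The proof in Section~\ref{sec:cones} used the finite length of a radial projection, which is not available for curved walls. We replace it by an inequality between three moments of time.

Let $S$ be a set of pairs, regarded as a graph on all $n$ balls. The convex set $Q=\bigcap_{e\in S}B_e$ is nonempty, since it contains the configurations in which all centers coincide. For a trajectory $x(t)$, put
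\[
f_e(t)=\dist(x(t),B_e),\qquad h(t)=\dist(x(t),Q).
\]
Comparing a trajectory with the set $Q$ is an idea of \cite{BFK}, where it is carried out in an unfolding of nonpositive curvature. We use a direct computation, related to the dispersion identity of Illner \cite{Il}.

\begin{lemma}\label{lem:three}
Suppose that only walls from $S$ are hit between times $a<b$. For $e\in S$ and $a<t<b$,
\begin{align}
f_e(t)&\leq\frac{b-t}{b-a}\,h(a)+\frac{t-a}{b-a}\,f_e(b),\label{eq:forward}\\
f_e(t)&\leq\frac{b-t}{b-a}\,f_e(a)+\frac{t-a}{b-a}\,h(b).\label{eq:backward}
\end{align}
\end{lemma}

\begin{proof}
Let $z$ be the point of $Q$ nearest to $x(a)$. The vector
\[
A(s)=x(s)-z-(s-a)x'(s)
\]
is constant between collisions. At a collision the speed is preserved, so $|A|^2$ changes by
\[
-2(s-a)\bigl\langle x(s)-z,\ x'(s_+)-x'(s_-)\bigr\rangle.
\]
By \eqref{eq:reflection}, the jump of the velocity is an outer normal at $x(s)$ to a convex set containing $z$. The change is therefore nonpositive, and $|A(s)|\leq h(a)$ on $(a,b)$.

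The curve $u(s)=(x(s)-z)/(s-a)$ has derivative $-A(s)/(s-a)^2$. With $\tau=(t-a)/(b-a)$, we obtain
\[
\bigl|x(t)-\bigl((1-\tau)z+\tau x(b)\bigr)\bigr|
=(t-a)\,|u(t)-u(b)|
\leq(1-\tau)h(a).
\]
Since $B_e$ is convex and contains $z$, the point $(1-\tau)z+\tau x(b)$ is within $\tau f_e(b)$ of $B_e$. This proves \eqref{eq:forward}. Reversing time gives \eqref{eq:backward}.
\end{proof}

Next we bound $h$ in terms of the $f_e$. If $e$ is a bridge of the graph $S$, its removal splits a component into two parts; let $s_e$ be the number of balls in the smaller part. If $e$ lies on a cycle, let $s_e=n$.

\begin{lemma}\label{lem:distance}
At every moment,
\[
h\leq\sum_{e\in S}\sqrt{2\mu s_e}\;f_e.
\]
\end{lemma}

\begin{proof}
For $e=\{i,j\}$, let $\gamma_e=|q_i-q_j|-\rho_i-\rho_j$ be the gap between the two balls. Then
\[
f_e=\gamma_e\sqrt{\frac{\mu_i\mu_j}{\mu_i+\mu_j}}\geq\frac{\gamma_e}{\sqrt2}.
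\]
We move the configuration into $Q$ by closing the gaps one after another, never increasing the distance between the centers of a pair in $S$. Overlaps are allowed. When the turn of $e$ comes, its gap is some $\gamma\leq\gamma_e$, and nothing needs to be done if $\gamma\leq0$. Assume $\gamma>0$.

If $e$ is a bridge, translate the smaller part by $\gamma$ along the line of centers of $e$. All other pairs in $S$ keep their distances. If $e$ is not a bridge, take coordinates with $q_i=0$ and $q_j$ on the positive first axis. Apply to the first coordinate of every center the $1$-Lipschitz map
\[
y\longmapsto y-\min\bigl(\max(y,0),\gamma\bigr).
\]
In both cases the gap of $e$ is closed, and at most $s_e$ centers move, each by at most $\gamma_e$. The configuration therefore moves by at most $\sqrt{\mu s_e}\,\gamma_e\leq\sqrt{2\mu s_e}\,f_e$. Summing over $e$ proves the lemma.
\end{proof}

Put $K=150\mu$. Let $r(S)$ be the cycle rank of $S$, and define the potential
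\[
\Psi(S)=\frac{K^{|S|}\,n^{r(S)}}{\prod_C|C|},
\]
where $C$ runs over the vertex sets of the components of $S$. Thus $\Psi(\varnothing)=1$. Removing an edge that lies on a cycle divides $\Psi$ by $Kn$. Removing a bridge with parts of sizes $n_1,n_2$ multiplies $\Psi$ by $(n_1+n_2)/(Kn_1n_2)$. In both cases,
\begin{equation}\label{eq:drop}
\Psi(S\setminus\{e\})\leq\frac2{Ks_e}\,\Psi(S).
\end{equation}
In particular, $\Psi(S)\geq K/2\geq75$ when $S\neq\varnothing$.

\begin{lemma}\label{lem:choice}
At a moment when $h>0$, there are a nonempty set $T\subset S$ and a number $D\geq2$ such that
\[
f_e\geq\frac hD\quad\text{for all }e\in T,
\qquad
\Psi(S\setminus T)\leq\frac{16\mu}{KD^2}\,\Psi(S).
\]
\end{lemma}

\begin{proof}
Arrange the terms of the sum in Lemma~\ref{lem:distance} in nonincreasing order. Since $\sum_l1/(2l^2)<1$, there is an $l$ for which the $l$-th term is at least $h/(2l^2)$. Let $T$ consist of the first $l$ edges, and put
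\[
s=\max_{e\in T}s_e,\qquad D=2l^2\sqrt{2\mu s}.
\]
The first inequality follows. For the second, remove the edges of $T$ one at a time, beginning with an edge for which $s_e=s$. By \eqref{eq:drop},
\[
\frac{\Psi(S\setminus T)}{\Psi(S)}
\leq\frac1s\Bigl(\frac2K\Bigr)^l
=\frac{16\mu}{KD^2}\;l^4\Bigl(\frac2K\Bigr)^{l-1}.
\]
Finally, $l^4\leq16^{l-1}\leq(K/2)^{l-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We prove by induction on $|S|$ that a time interval on which only walls from $S$ are hit contains at most $\Psi(S)-1$ collisions. The theorem follows by taking $S$ to be the collision graph.

The case $S=\varnothing$ is trivial. If $S=\{e\}$, then $h=f_e$, and \eqref{eq:forward} would force $f_e\equiv0$ between two collisions. This is impossible, since a trajectory leaves a wall transversally. So there is at most one collision.

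Let $|S|\geq2$. It suffices to treat compact intervals. Cut the interval at a point where $h$ is smallest. We show that each of the two parts contains at most $66\mu\Psi(S)/K$ collisions. This completes the induction, because
\[
\frac{132\mu}K\,\Psi(S)=0.88\,\Psi(S)\leq\Psi(S)-1.
\]
Reversing time if necessary, we consider an interval $[a,b]$ on which $h(t)\geq h(a)$.

If some wall from $S$ is not hit on $[a,b]$, the induction hypothesis and \eqref{eq:drop} give the required bound. Otherwise, let $t_0$ be the first time such that every wall from $S$ is hit on $[a,t_0]$. Then $t_0>a$, and one wall is missed on $[a,t_0)$. Hence $[a,t_0]$ contains at most $2\Psi(S)/K$ collisions.

At a collision only one pair is in contact, so $h>0$ there. Given a collision time $t_i$, choose $T_i$ and $D_i$ by Lemma~\ref{lem:choice}, and let $t_{i+1}$ be the first collision in $(t_i,b]$ with a wall from $T_i$. We call the piece $(t_i,t_{i+1}]$ \emph{complete}. If there is no such collision, we stop with the final piece $(t_i,b]$. By induction, each piece contains at most $\Psi(S\setminus T_i)$ collisions. The number of collisions on $[a,b]$ is thus at most
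\begin{equation}\label{eq:total}
\frac{\Psi(S)}K\Bigl(2+16\mu\sum_iD_i^{-2}\Bigr).
\end{equation}

For $D\geq2$, let $J(D)$ be the number of complete pieces with $D_i\leq D$. We claim that
\begin{equation}\label{eq:J}
J(D)\leq1+2D\ln D.
\end{equation}
Take such a piece, and let $e\in T_i$ be the wall hit at $t_{i+1}$. Applying \eqref{eq:forward} to $a<t_i<t_{i+1}$ gives
\[
0<\frac{h(t_i)}D\leq f_e(t_i)\leq\frac{t_{i+1}-t_i}{t_{i+1}-a}\,h(a).
\]
Since $h(t_i)\geq h(a)$, we conclude that $h(a)>0$ and
\begin{equation}\label{eq:growth}
h(t_i)\leq Dh(a),\qquad
\frac{t_{i+1}-a}{t_i-a}\geq\frac1{1-1/D}\geq\exp(1/D).
\end{equation}

Now suppose $J(D)\geq2$, and let $i<j$ be the first and last indices counted by $J(D)$. Take any $e\in T_i$. By the choice of $t_0$, and because $f_e(t_i)>0$, this wall was hit at some time $s\in[a,t_i)$. Applying \eqref{eq:backward} to $s<t_i<t_j$, and then \eqref{eq:growth} to the piece $j$, we get
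\[
\frac{h(a)}D\leq f_e(t_i)\leq\frac{t_i-s}{t_j-s}\,h(t_j)\leq\frac{t_i-a}{t_j-a}\,Dh(a).
\]
Thus $(t_j-a)/(t_i-a)\leq D^2$. On the other hand, $J(D)-1$ of the counted pieces lie between $t_i$ and $t_j$, so this ratio is at least $\exp\bigl((J(D)-1)/D\bigr)$ by \eqref{eq:growth}. This proves \eqref{eq:J}.

The final piece contributes at most $1/4$ to the sum in \eqref{eq:total}. Writing $D_i^{-2}=\int_{D_i}^\infty2D^{-3}\,dD$ for the complete pieces, we find
\[
\sum_iD_i^{-2}
\leq\frac14+\int_2^\infty\frac{2(1+2D\ln D)}{D^3}\,dD
=\frac12+2(1+\ln2)<4.
\]
Hence \eqref{eq:total} is at most $(2+64\mu)\Psi(S)/K\leq66\mu\Psi(S)/K$, as required.
\end{proof}

\begin{remark}
Since $m\leq n-1+r$, Theorem~\ref{thm:graph} bounds the number of collisions by $(150\mu)^{n-1}(150\mu n)^r$. For fixed $\mu$ this is exponential in $n$ whenever $r=O(n/\log n)$. Any superexponential example must therefore have far more than $n/\log n$ independent cycles in its collision graph.

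Two problems remain open here. We do not determine the order of growth for identical balls in $\R^d$, $d\geq2$, when the collision graph is unrestricted. On the line, our upper bound holds for every $\mu$, but we do not know whether exponential growth occurs for mass ratios arbitrarily close to $1$.
\end{remark}

\end{document}
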